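\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Absorption of Scalars by Extended Objects without Symmetry}

\vspace{24pt}
{\bf Abstract}
\end{center}
\begin{quote}{\small
We obtain the leading low energy absorption cross section of a minimal
scalar, summed over all incident channels, for non-rotating black holes
and branes with no transverse symmetry and any finite number of horizons
or throats. Each throat contributes a universal constant times the
integral of a squared static potential over the surface at optical depth
$2/\omega$. Unless the area of some throat grows faster than its depth,
the potential equals one and the integral is an area. The derivation uses
energy estimates. It does not assume an overlap region, the dominance of
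the s-wave, or a zero frequency limit for the scattered field. It proves
the area law for general static horizons, extends Emparan's formula for
branes to multicenter, warped and logarithmically corrected throats, and
gives the formula that replaces it for rapidly widening ones. We also
show that the s-wave need not dominate if our convexity condition is
dropped.
}\end{quote}

\section{Introduction}

A minimally coupled scalar of long wavelength is sensitive to very few
features of the object that absorbs it. Das, Gibbons and Mathur \cite{dgm}
found that for spherical black holes the cross section tends to the area of
the horizon. For extremal branes this area is zero, and the cross section
vanishes as a power of the frequency, which carries information on the
worldvolume theory \cite{kleb,gk}. Emparan \cite{emp} brought both cases
under one formula. For metrics
\begin{equation}\label{sph}
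ds^2=\gamma_{\mu\nu}(r)d\xi^\mu d\xi^\nu+f(r)dr^2+r^2h(r)d\Omega_{n+1}
\end{equation}
such that, with $\gamma=\det\gamma_{\mu\nu}$ and as $r\to0$,
\begin{equation}\label{ST}
U\equiv[\gamma\gamma^{tt}(r^2h)^{n+1}]^{1/2}\simeq Sr^{a-b},\qquad
\sqrt{-\gamma^{tt}f}\simeq Tr^{-b-1},
\end{equation}
he found, for $a\ge b>0$, the s-wave cross section
\begin{equation}\label{old}
\sigma\simeq\frac{\pi}{\Gamma(a/2b)^2}\,\Omega_{n+1}S
\left(\frac{T\omega}{2b}\right)^{a/b-1}.
\end{equation}
Here $\Omega_{n+1}$ is the volume of the unit sphere, and $\simeq$ means
that the ratio tends to one. The calculation requires spherical symmetry, a
single throat with a power law profile, and a region where near and far
solutions overlap. The case $a=-b$ was left unresolved.

Some of these restrictions have since been relaxed. Park and
M\"uller-Kirsten \cite{pm} checked that (\ref{old}) does not depend on the
matching point. Costa \cite{costa} treated multicenter D3-branes by
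matching, taking the field to be spherical in each throat. Spherical
wormholes are studied in \cite{worm}, and bounds on radial transmission
based on static solutions appear in \cite{vb}; see \cite{kz} for a review.
The most general statement for horizons that we know of is Higuchi's
\cite{hig}. It gives the area law for non-spherical static black holes, and
for rotating ones, {\it provided} that the scattering solution converges to
a smooth static one as $\omega\to0$. It does not give the leading term when
the area is zero.

There are also rigorous results on low energy waves on manifolds with ends.
Conical ends are treated by separation of variables in \cite{sss} and
microlocally in \cite{ghs}, and cylindrical ends in \cite{ms}. The
resolvent below the spectrum, for product ends of different dimensions, is
studied in \cite{hns}. Scattering theory at positive energy for a wide
class of ends is developed in \cite{is}. For branes one needs the
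transmission, as $\omega\to0$, between non-separable ends of different
types. This can vanish as a high power of $\omega$, so it must be computed
with a small {\it relative} error.

We solve this problem here. Let $x$ be the optical depth, that is, the time
taken by light to descend a throat, and let the area of the $j$-th throat
vary roughly as $x^{1-2\nu_j}$, with $\nu_j\neq0$. Under two conditions on
the light fronts we show that
\begin{equation}\label{intro}
\sigma\simeq\sum_j\frac{\pi}{\Gamma(|\nu_j|)^2}
\oint_{x_j=2/\omega}u^2\,dA ,
\end{equation}
where $u$ is a static solution that equals one at infinity. It equals one
everywhere exactly when all the $\nu_j$ are positive. For finite
temperature horizons in holography, an integral of a squared static
solution appears in \cite{lucas}. To our knowledge (\ref{intro}) is new in
this generality.

Sec.~\ref{abs} specifies the geometries and contains the derivation. In
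Sec.~\ref{geo} we verify its hypotheses for horizons and brane throats, and
show that convexity cannot simply be omitted. Sec.~\ref{app} works out
several backgrounds, and Sec.~\ref{con} concludes. An appendix gives the
individual partial waves for (\ref{sph}), without the restrictions $f=h$
and $a=n$ of \cite{emp}.

\section{Absorption of low frequency scalars}\label{abs}

Consider the metric
\begin{equation}\label{metric}
ds^2=\gamma_{\mu\nu}(y)d\xi^\mu d\xi^\nu+g_{ij}(y)dy^idy^j,
\qquad \gamma^{tt}<0 .
\end{equation}
The worldvolume coordinates are $\xi^\mu=(t,\xi^1,\dots,\xi^p)$, and $y$
ranges over a smooth connected manifold of dimension $n+2\ge3$. Introduce
the optical metric and measure
\begin{equation}
\hat g_{ij}=-\gamma^{tt}g_{ij},\qquad
d\mu=-\gamma^{tt}\sqrt{-\gamma g}\;d^{n+2}y .
\end{equation}
A massless field $e^{-i\omega t}\phi(y)$ obeys $(\nabla^2+\omega^2)\phi=0$,
where $-\nabla^2$ is the operator in $L^2(d\mu)$ with quadratic form
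$\int\hat g^{ij}\partial_i\phi^*\partial_j\phi\,d\mu$.

The transverse space will consist of an arbitrary compact core and finitely
many ends. The end $j=0$ is the asymptotically flat region, and the ends
$j\ge1$ are the throats, a term that includes horizons. Each end is
$[x_0,\infty)\times Y$, with $Y$ closed and connected, and
\begin{equation}
\hat g=dx^2+k_x,\qquad d\mu=dx\,dA .
\end{equation}
Here $k_x$ is a metric on $Y$. The surfaces of constant $x$ are light
fronts, and $dA$ is their physical area element per unit worldvolume. We
write $A(x)=\oint dA$, and denote the front $x=x_0$ of the $j$-th end by
$Y_j$. With primes for $\partial_x$, the wave equation in an end is
\begin{equation}\label{wave}
\phi''+\theta\phi'+\nabla_Y^2\phi+\omega^2\phi=0,\qquad
\theta=(\log dA)' ,
\end{equation}
where $\oint\phi^*\nabla_Y^2\phi\,dA=-\oint|\nabla_Y\phi|^2dA$.

We impose two conditions on each end, uniformly on $Y$ as $x\to\infty$.
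\begin{itemize}
\item[(I)] The expansion is $\theta=\bar\theta(x)+\eta$, where
$\eta=O(x^{-1-\delta})$ for some $0<\delta\le1$, and
\[
x\bar\theta\to1-2\nu,\qquad x(x\bar\theta)'\to0,\qquad \nu\ne0 .
\]
\item[(II)] The fronts are optically at least as convex as those of a cone:
$\frac12xk_x'\ge(1-o(1))k_x$.
\end{itemize}
The flat end has, in addition,
\begin{equation}\label{flat}
\bar\theta=\frac{n+1}{x},\qquad \tfrac12xk_x'=(1+O(x^{-\delta}))k_x,\qquad
A\simeq\Omega_{n+1}x^{n+1},
\end{equation}
so that $\nu_0=-n/2$. We show in Sec.~\ref{geo} that this follows from the
usual asymptotic flatness.

We call a wave {\it escaping} in an end if it satisfies the Sommerfeld
condition
\begin{equation}\label{somm}
\int^\infty dx\,x^{\delta-1}\oint|\phi'-i\omega\phi|^2dA<\infty .
\end{equation}
This means ingoing in a throat and outgoing at infinity. The conserved flux
is ${\cal F}=\im\oint\phi^*\phi'\,dA$. An incident wave is the complex
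conjugate of an escaping wave of the flat end. The corresponding scattering
solution differs from it by an escaping wave in that end, and is escaping
in all the throats. The cross section of the $j$-th throat, per unit
worldvolume, is
\begin{equation}\label{sigdef}
\sigma_j=\frac{(2\pi)^{n+1}}{\omega^{n+1}\Omega_{n+1}}
\sum_i{\cal P}_{j}^{(i)} .
\end{equation}
The sum runs over a basis of incident waves, orthonormal with respect to
the incident flux, and ${\cal P}_j^{(i)}$ is the flux down the throat. This
is the cross section averaged over the direction of incidence. With
spherical symmetry it is the sum over all partial waves.

We first study a single end, and put $\lambda=|\nu|$ and $z=\omega x$. By
enlarging the core we take $x_0$ large, and we then take $\omega$ small.
Constants $C$ do not depend on $\omega$ or on the solution. In
Secs.~\ref{rad}--\ref{flux} they do not depend on $x_0$ either.

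\subsection{The radial problem}\label{rad}

Let $\bar A=\exp\int\bar\theta\,dx$. As a reference we use the equation
$\chi''+\bar\theta\chi'+\omega^2\chi=0$. For $\psi=\bar A^{1/2}\chi$ it reads
\begin{equation}\label{schr}
\psi''=(V-\omega^2)\psi,\qquad
V=\tfrac12\bar\theta'+\tfrac14\bar\theta^2,\qquad
x^2V\to\lambda^2-\tfrac14 .
\end{equation}
We need its solutions with no assumption on the rate of the last
limit.\footnote{For $O(x^{-3})$ corrections to $V$ see \cite{sss}. The
integrated spectral function for regularly varying coefficients goes back
to \cite{kas}.} The function $\zeta=\frac12-x\psi'/\psi$ satisfies
\begin{equation}\label{ricc}
x\zeta'=\zeta^2-x^2V-\tfrac14+z^2 .
\end{equation}

For $\omega=0$ choose $\chi_0=1$ if $\nu>0$, and
$\chi_0\propto\int_x^\infty dx/\bar A$ if $\nu<0$. In both cases
$\zeta_0\to\lambda$ (in the second, by l'H\^opital's rule), so we can assume
$|\zeta_0-\lambda|\le\lambda/4$. In particular, $\psi_0^2/x$ decreases to
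zero. For $\omega>0$ choose the solution with
$\psi_\omega\propto e^{i\omega x}$ at infinity. Its flux
$q=\im\psi_\omega^*\psi_\omega'$ is positive, so it has no zeros. We
normalize $\chi_\omega(x_0)=\chi_0(x_0)=1$.

Up to normalization, $\psi_\omega$ solves
\[
\psi(z)=e^{iz}+\int_z^\infty\sin(\tilde z-z)\,\omega^{-2}V\psi\,d\tilde z .
\]
For any fixed $z_1>0$ we have
$\omega^{-2}V=(\lambda^2-\frac14+o(1))/z^2$ uniformly on $z\ge z_1$ as
$\omega\to0$. By Gronwall's inequality, $\psi$ and $d\psi/dz$ differ by
$o(1)/z$ from their values for the exact inverse square potential. Hence
\begin{equation}\label{hank}
\zeta_\omega\to\zeta_*(z)=-z\frac{d}{dz}\log H^{(1)}_\lambda(z)
\qquad\text{uniformly on }z\ge z_1 .
\end{equation}
The limit tends to $\lambda$ as $z\to0$, and equals $\frac12-iz+O(1/z)$ at
large $z$. The Bessel Wronskian gives
$-\im\zeta_*=2/(\pi|H^{(1)}_\lambda|^2)$. Also $\re\zeta_*>0$, since
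$|H^{(1)}_\lambda|^2$ has a negative derivative by Nicholson's formula
\cite{wat}.

To reach smaller $z$, put $D=\zeta_\omega-\zeta_0$ and
$\tau=\frac12\min(\lambda,1)$. From (\ref{ricc}),
$xD'=(2\zeta_0+D)D+z^2$. As long as $|D|\le\lambda/2$ this implies
$x|D|'\ge\tau|D|-z^2$, and therefore
\[
|D(z)|\le(z/z_1)^\tau\left(|D(z_1)|+z_1^2\right),\qquad z\le z_1 .
\]
For $z_1$ small and then $\omega$ small, the last factor is below
$\lambda/4$. The bound thus persists down to $x_0$. Since
$\log(\chi_\omega/\chi_0)=-\int_{x_0}^xD\,dx/x$, we get
\begin{equation}\label{R1}
|\zeta_\omega-\zeta_0|+|\log(\chi_\omega/\chi_0)|\le Cz^\tau\qquad(z\le2).
\end{equation}
It also follows that there are fixed $\beta>0$ and $Z\ge2$ with
\begin{equation}\label{R2}
\begin{gathered}
\re\zeta_\omega\ge\beta,\qquad |x\chi_\omega'/\chi_\omega|\le C(1+z)
\qquad(x\ge x_0),\\
-\im\zeta_\omega\ge z/C\quad(z\ge1),\qquad
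\re\zeta_\omega\ge\tfrac12-\tfrac18\delta\quad(z\ge Z).
\end{gathered}
\end{equation}
By dominated convergence, at fixed $z$,
\[
\frac{\chi_\omega}{\chi_0}\to
\exp\Big[-\int_0^z(\zeta_*-\lambda)\frac{dz}{z}\Big]
=\frac{i\pi}{\Gamma(\lambda)}\Big(\frac z2\Big)^\lambda H^{(1)}_\lambda(z).
\]
Evaluating $q=-|\psi_\omega|^2\im\zeta_\omega/x$ at $z=2$, we find
\begin{equation}\label{q}
q\simeq\frac{\pi\omega}{\Gamma(\lambda)^2}\,\psi_0(2/\omega)^2 .
\end{equation}

\subsection{Static fields in an end}\label{stat}

Return to (\ref{wave}), for the moment with any small $\omega\ge0$, and
write $\phi=\chi v$ with $\chi=\chi_\omega$. Then
\begin{equation}\label{veq}
v''+\Big(\frac{1-2\zeta}{x}+\eta\Big)v'+\nabla_Y^2v
+\eta\frac{\chi'}{\chi}v=0 .
\end{equation}
We take norms and products on each front with the measure $dm=dA/\bar A$,
which obeys $dm'=\eta\,dm$. Define
\[
N=\|v\|^2,\quad B=\langle v,v'\rangle,\quad K=\|v'\|^2,\quad
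P=\|\nabla_Yv\|^2,\quad E=x^2(K+P).
\]
Differentiating, and using (\ref{veq}), gives
\begin{align}
N'&=2\re B+\langle v,\eta v\rangle,\label{Np}\\
B'&=K+P-\frac{1-2\zeta}{x}B-\frac{\chi'}{\chi}\langle v,\eta v\rangle,
\label{Bp}\\
x(K-P)'&\ge(4\re\zeta-2-o(1))K+(2-o(1))P
-C\frac{1+z}{x^{1+\delta}}\sqrt{NK}.\label{KP}
\end{align}
In the last line the terms $2\re\langle\nabla_Yv',\nabla_Yv\rangle$ cancel
between $K'$ and $P'$, and (II) bounds the derivative of $k_x^{-1}$. The
$o(1)$ terms refer to $x\to\infty$ and depend only on the geometry.

Now set $\omega=0$. We call a solution {\it recessive} if $N$ is bounded.
Let $\varphi$ be its value at $x_0$, and $N_+=\sup N$. From (\ref{Bp}),
\[
(\psi_0^2\,\re B)'\ge-CN_+\psi_0^2\,x^{-2-\delta}.
\]
Boundedness of $N$ implies $\liminf x\re B\le0$. We integrate inward from
infinity, recalling that $\psi_0^2/x$ decreases to zero, and obtain
\begin{equation}\label{Bup}
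\re B\le CN_+x^{-1-\delta},\qquad N'\le CN_+x^{-1-\delta}.
\end{equation}
Thus $N$ has a limit $N_\infty[\varphi]$, and
$N_+\le\|\varphi\|^2+Cx_0^{-\delta}N_+$.

Next let $W=2\psi_0^2\int_{x_0}^x\psi_0^{-2}dx$. It satisfies $0\le W\le Cx$,
and $W\ge x/C$ for $x\ge2x_0$. From (\ref{Np}) and (\ref{Bp}),
\[
(N-W\re B)'=-W(K+P)+O(x^{-1-\delta})N .
\]
Integrating, and using (\ref{Bup}) at the upper limit, we conclude that
\begin{equation}\label{S}
N\le2\|\varphi\|^2,\qquad
\int_{2x_0}^\infty E\,\frac{dx}{x}\le C\|\varphi\|^2 .
\end{equation}

The same proof applies on $[x_0,L]$ with the condition $v'(L)=0$. This
elliptic problem therefore has at most one solution, and so has one by the
Fredholm alternative. Letting $L\to\infty$ along a subsequence, we find that
each smooth $\varphi$ has a recessive extension $u_\varphi$. It is unique by
(\ref{S}).

We need two more facts. First, (\ref{S}) gives a sequence of fronts on which
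$E\to0$, for any finite set of recessive solutions at once. On this sequence
$\oint|\phi_1\phi_2'|\,dA=O(\psi_0^2/x)\to0$. Hence recessive solutions give
no boundary terms at infinity.

Second, let $v>0$ be recessive. Eq.~(\ref{veq}) gives
$(\psi_0^2\langle1,v'\rangle)'
=-\psi_0^2(\chi_0'/\chi_0)\langle1,\eta v\rangle$. Integrating as before,
$|\langle1,v\rangle'|\le Cx^{-1-\delta}\sup\langle1,v\rangle$. For large
$x_0$ the total variation of $\langle1,v\rangle$ is at most half its
supremum, so
\begin{equation}\label{pos}
\inf\langle1,v\rangle>0,\qquad N_\infty>0 .
\end{equation}

\subsection{The flux carried down an end}\label{flux}

Let $\phi=\chi_\omega v$ be an escaping wave with value $\varphi$ at $x_0$.
Its flux, in units of $q$, is
\[
F={\cal F}/q=N-x\,\im B/\im\zeta_\omega .
\]
We are going to show that $F\to N_\infty[\varphi]$. By (\ref{R2}),
\begin{equation}\label{FN}
|F-N|\le\frac C\omega\sqrt{NK},\qquad
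N\le2F+\frac{C}{\omega^2}K\qquad(z\ge1).
\end{equation}
At large $x$, $|\psi_\omega|$ tends to a non-zero constant and
$\chi_\omega'/\chi_\omega=i\omega+O(1/x)$. With (\ref{FN}), this makes
(\ref{somm}) equivalent to $\int^\infty x^{\delta-1}K\,dx<\infty$. In
particular $\liminf x^\delta K=0$ and $F\ge0$. Errors will be measured by the
finite number
\[
M=F+\sup_{z\le2}N\ \ge\ \|\varphi\|^2 .
\]

The first estimate limits the growth of $E$ down the end. It uses a
multiplier of the type introduced by Morawetz and by Dafermos and Rodnianski
\cite{mor}. Let $\epsilon=\min(\beta,\tau,\delta/2)$ and
$x_0\le x_1\le1/\omega$. Take the weight $w=x^2(x_1/x)^\epsilon$ for
$z\le Z$, and continue it as a multiple of $x^\delta$ for $z\ge Z$. By
(\ref{R2}), both $xw'/w+4\re\zeta_\omega-2$ and $2-xw'/w$ are at least
$\epsilon$. The last term of (\ref{KP}) is at most
$\frac14\epsilon K+C(1+z)^2x^{-2-2\delta}N$ in size. Here we use $N\le M$ for
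$z\le1$, and (\ref{FN}) for $z\ge1$. The extra term $Cx^{-2\delta}K$ is
absorbed for large $x_0$. Therefore
\[
[w(K-P)]'\ge\frac wx\Big[\frac\epsilon2(K+P)
-CM\frac{(1+z)^2}{x^{2+2\delta}}\Big].
\]
We integrate from $x_1$ to a sequence of points where $wK\to0$. The error
term contributes at most $CMx_1^{-2\delta}$ from $z\le Z$, and
$CM\omega^{2\delta}$ from $z\ge Z$. Thus
\begin{equation}\label{outer}
\int_{x_1}^\infty w(K+P)\frac{dx}{x}
\le C\left[E(x_1)+x_1^{-2\delta}M\right].
\end{equation}

The second estimate compares the wave with the static solution
$u_\varphi=\chi_0v_0$. The difference $\tilde v=\phi/\chi_0-v_0$ vanishes at
$x_0$, and obeys the static form of (\ref{veq}) with right hand side
$-\omega^2\phi/\chi_0$. We mark its quadratic quantities by tildes. By
(\ref{R1}) and (\ref{S}), both $\|\phi/\chi_0\|^2$ and $\tilde N$ are at most
$CM$ for $z\le2$. Put
\[
I=z^{-2\tau}\left[x\re\tilde B-(\lambda-\tau)\tilde N\right].
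\]
Eqs.~(\ref{Np}) and (\ref{Bp}), with the source included, give
\begin{align*}
z^{2\tau}xI'&=\tilde E+\left[2\tau(\lambda-\tau)+O(x^{-\delta})\right]\tilde N
+2(\zeta_0-\lambda)\,x\re\tilde B
-z^2\re\langle\tilde v,\phi/\chi_0\rangle\\
&\ge(\tilde E+\tilde N)/C-Cz^4M\qquad(z\le2).
\end{align*}
We have used $|x\tilde B|^2\le\tilde N\tilde E$ and the smallness of
$\zeta_0-\lambda$ for large $x_0$. Now $I(x_0)=0$. By the mean value theorem
there is a point in $1\le z\le2$ where $x\tilde N'\le CM$, and there
$I\le CM$. Integrating between these points,
\begin{equation}\label{inner}
\int_{x_0}^{1/\omega}z^{-2\tau}(\tilde E+\tilde N)\frac{dx}{x}\le CM .
\end{equation}
Since $|x\tilde N'|\le C(\tilde E+\tilde N)$, this also gives
$\tilde N\le Cz^{2\tau}M$ for $z\le1$. Using
$v=(\chi_0/\chi_\omega)(v_0+\tilde v)$ and (\ref{R1}), we obtain
\begin{equation}\label{near}
\|v-v_0\|^2\le Cz^{2\tau}M,\qquad
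E\le C(E_0+\tilde E+z^{2\tau}M)\qquad(z\le1),
\end{equation}
where $E_0$ belongs to $v_0$.

To combine the two estimates, fix $0<\alpha\le\frac12$ and take $\omega$
small, depending on $\alpha$ but not on $\varphi$. Let
$R=\int_{\alpha/\omega}^\infty E_0\,dx/x$. By (\ref{S}),
$R\le C\|\varphi\|^2$, and $R\to0$ as $\omega\to0$ for fixed $\varphi$. By
(\ref{inner}) and (\ref{near}) we can choose $x_1$ with
$\alpha\le\omega x_1\le2\alpha$ and $E(x_1)\le C(\alpha^{2\tau}M+R)$. Since
$\epsilon\le\tau$, (\ref{outer}) then yields
\begin{equation}\label{mid}
\int_{x_1}^{2/\omega}E\,\frac{dx}{x}\le C(\alpha^\tau M+\alpha^{-\tau}R),
\end{equation}
with $C$ independent of $\alpha$. From (\ref{Np}),
$|x(\sqrt N)'|\le\sqrt E+Cx^{-\delta}\sqrt N$. The Schwarz inequality and
(\ref{near}) give
\begin{equation}\label{X}
\Big(\sqrt X-\|v_0(x_1)\|\Big)^2\le
C\log(1/\alpha)\,(\alpha^\tau M+\alpha^{-\tau}R)
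\end{equation}
for $X=N(x)$ and any $x\in[x_1,2/\omega]$. The same holds for $X=F$. Indeed,
(\ref{FN}) gives $|\sqrt F-\sqrt N|\le C\sqrt E$ on $1\le z\le2$, and at some
point of this interval $E$ obeys the bound in (\ref{mid}).

Together, (\ref{near}) and (\ref{X}) imply
\[
M\le C\log(1/\alpha)\left(\alpha^\tau M+\alpha^{-\tau}\|\varphi\|^2\right).
\]
One small value of $\alpha$ therefore bounds $M$. Going back to (\ref{X}),
we send first $\omega\to0$ and then $\alpha\to0$. The outcome is
\begin{equation}\label{key}
M\le C\|\varphi\|^2,\qquad \lim_{\omega\to0}{\cal F}/q=N_\infty[\varphi].
\end{equation}

These estimates also construct the wave. They hold, uniformly in
$L>Z/\omega$, for the {\it truncated} problem on $[x_0,L]$ with $v'(L)=0$,
since then $F=N(L)\ge0$ and $w(K-P)\le0$ at $L$. That problem is thus
uniquely solvable. By (\ref{FN}), (\ref{outer}) and (\ref{key}), a
subsequence converges as $L\to\infty$ to an escaping wave $\phi_\varphi$,
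which is unique by (\ref{key}).

\subsection{Joining the ends}

From now on products are taken in $L^2(Y_j,dA)$. By (\ref{key}), the flux in
each end is $\langle\varphi,Q_j\varphi\rangle$, with $Q_j$ a bounded
non-negative operator. The operators $Q_j/q_j$ are uniformly bounded and
converge weakly as $\omega\to0$.

Let $\Lambda_j\varphi=\phi_\varphi'(x_0)$. The Wronskian
$\oint(\phi_1\phi_2'-\phi_2\phi_1')dA$ of two escaping waves is constant. By
(\ref{FN}) it tends to zero on a sequence where $K_1+K_2\to0$. Hence
$\Lambda_j$ equals its transpose, and
$Q_j=(\Lambda_j-\Lambda_j^*)/2i$, the star denoting complex conjugation.

To propagate across the core, consider solutions on the whole space of
\begin{equation}\label{src}
(\nabla^2+\omega^2)\phi=-s\,\delta(x-x_0),
\end{equation}
with the source $s$ on $Y_0$. In every end we require them to be escaping or
truncated, or recessive if $\omega=0$. The static solution is unique. For if
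$s=0$, integration by parts shows that $\phi$ is constant, and a non-zero
constant is not recessive in the flat end.

Take a sequence of such solutions with $\omega\to0$, with $s$ weakly
convergent in $L^2(Y_0)$, and with bounded norms on all the $Y_j$. It is
locally bounded in $L^2$ in the ends, by (\ref{S}) and (\ref{key}). It is
bounded in $L^2$ on the core, because $\omega^2$ stays away from the
Dirichlet spectrum of the core. Elliptic estimates then bound it locally in
$H^1$. A subsequence therefore converges in every $L^2(Y_j)$, and uniformly
on compact sets away from the source. By (\ref{R1}) and (\ref{key}), the
limit is the recessive static solution for the limiting source.

This has two consequences. First, the norms on the $Y_j$ are at most
$C\|s\|$ for small $\omega$, since otherwise a normalized sequence would
converge to a non-zero static solution without source. So (\ref{src}) is
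uniquely solvable: in the truncated case by the Fredholm alternative, and
in the others by taking limits. Second, the operators
$G_j(\omega):s\mapsto\phi|_{Y_j}$, $j\ge1$, converge to $G_j(0)$ in norm as
maps from $L^2(Y_0)$ to continuous functions. Indeed, for any weakly
convergent sequence of sources, $G_j(\omega)s$ and $G_j(0)s$ have the same
uniform limit. It follows that they also converge in Hilbert--Schmidt norm.

The incident wave with value $\varphi$ on $Y_0$ is $(\phi_{\varphi^*})^*$, and
it brings in the flux $\langle\varphi,Q_0\varphi\rangle$. Subtract
$\phi_\varphi$ from it, and extend the difference by zero to the rest of the
space. The result is continuous, and its derivative jumps by
$-2iQ_0\varphi$. We obtain the scattering solution by adding the solution of
(\ref{src}) with $s=-2iQ_0\varphi$. Summing over an orthonormal basis of
vectors $Q_0^{1/2}\varphi$,
\begin{equation}\label{trace}
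\sum_i{\cal P}^{(i)}_j=4\,{\rm Tr}\,\big(Q_0G_j^\dagger Q_jG_j\big).
\end{equation}
This has the form familiar from electron tunneling \cite{car}. Regard $G_j$
as a vector in the Hilbert--Schmidt space. The trace is then an expectation
value of $Q_j\otimes Q_0$. After division by $q_0q_j$ this operator is
bounded and converges weakly, while the vector converges in norm. We may
thus replace every factor by its limit.

It remains to evaluate the limit of $Q_0$. Take
$\bar A=\Omega_{n+1}x^{n+1}$ and $\chi_0=(x_0/x)^n$, so that $\int dm\to1$.
Let $u_1$ be the recessive extension of the constant $1$, and put
$s_1=-u_1'(x_0)$. By Green's identity, the conserved charge
$-\oint u_\varphi'\,dA$ equals $\langle s_1,\varphi\rangle$. By
(\ref{flat}), $k_x/x^2$ and $dm$ stay within constant factors of their
initial values, so the Poincar\'e inequality bounds the variance of $v_0$ on
a front by $CE_0$. On a sequence where $E_0\to0$, $v_0$ therefore approaches
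a constant. The charge fixes this constant to be
$\langle s_1,\varphi\rangle/(n\Omega_{n+1}x_0^n)$. Using (\ref{q}) and
$n\Gamma(n/2)\Omega_{n+1}=4\pi^{n/2+1}$, we find
\begin{equation}\label{Q0}
\omega^{-n}\langle\varphi,Q_0\varphi\rangle\to
\frac{\Omega_{n+1}}{4(2\pi)^{n+1}}\,|\langle s_1,\varphi\rangle|^2 .
\end{equation}
Eqs.~(\ref{sigdef}), (\ref{key}), (\ref{trace}) and (\ref{Q0}) now give
\begin{equation}\label{almost}
\omega\sigma_j/q_j\to N_\infty[G_j(0)s_1].
\end{equation}

To identify the right hand side, take the static solution of (\ref{src})
with source $s_1$, and add $1-u_1$ to it in the flat end. The jumps in the
derivative cancel. We get the unique global solution of
\begin{equation}\label{u}
\nabla^2u=0,\qquad u\ \text{recessive in the throats},\qquad
u-1\ \text{recessive at infinity},
\end{equation}
and $G_j(0)s_1=u|_{Y_j}$. Multiplying the equation by $\min(u,0)$, or by
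$\max(u-1,0)$, and integrating by parts shows that $0\le u\le1$. The strong
maximum principle gives $u>0$, so the limit (\ref{almost}) is non-zero by
(\ref{pos}). Finally, $\oint u^2dA=\psi_0^2N$. Inserting (\ref{q}), we
conclude that {\it for every geometry (\ref{metric}) whose ends satisfy (I),
(II) and (\ref{flat}), the cross section of each throat as $\omega\to0$ is}
\begin{equation}\label{main}
\sigma_j\simeq\frac{\pi}{\Gamma(|\nu_j|)^2}\oint_{x_j=2/\omega}u^2\,dA .
\end{equation}

A constant is recessive in a throat exactly when $\nu>0$. Hence
\begin{equation}\label{area}
\sigma\simeq\sum_j\frac{\pi}{\Gamma(\nu_j)^2}\,A_j(2/\omega)
\qquad(\text{all }\nu_j>0).
\end{equation}
In this case the core drops out, and each throat absorbs as if the others
were absent. If some $\nu_j<0$, then $0<u<1$ everywhere and the core enters
through $u$. In either case $\sigma_j=\omega^{2|\nu_j|-1+o(1)}$, so the
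throats with the smallest $|\nu_j|$ dominate.

\section{Geometry of the throats}\label{geo}

Conditions (I) and (II) refer to exact light fronts, which are seldom known.
We now derive them from the asymptotic form of the metric.

Consider first a non-degenerate static horizon. Here $g_{ij}$, the positive
function $\gamma\gamma^{tt}$, and the lapse
${\cal N}=(-\gamma^{tt})^{-1/2}$ extend smoothly to a boundary. On it
${\cal N}=0$, and $|d{\cal N}|_g=\kappa$ is a positive constant. We use the
construction of Graham and Lee \cite{gl}. Writing
$e^{-\kappa x}={\cal N}e^\varsigma$, the condition $|dx|_{\hat g}=1$ becomes
\[
2\langle d{\cal N},d\varsigma\rangle_g+{\cal N}|d\varsigma|_g^2
=(\kappa^2-|d{\cal N}|_g^2)/{\cal N}.
\]
This is a smooth non-characteristic equation, so it has a solution near the
boundary that vanishes on it. In normal coordinates of $e^{2\varsigma}g$, both
$e^{-2\kappa x}k_x$ and $dA$ are smooth and non-degenerate as functions of
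$e^{-\kappa x}$, down to zero. Thus $\theta=O(e^{-\kappa x})$ and
$k_x'\simeq2\kappa k_x$. Conditions (I) and (II) hold with $\nu=\frac12$, and
$A(x)$ tends to the area of the horizon.

Extremal throats, as well as the flat region, are usually optically conical.
Suppose that as $\rho\to\infty$
\begin{equation}\label{cone}
\hat g=d\rho^2+\rho^2k_Y+O(\rho^{-2\delta}),\qquad
d\mu=e^{\Psi(\rho)+\Psi_Y+O(\rho^{-2\delta})}\,d{\rm vol}_{\hat g},
\end{equation}
with $0<2\delta<1$. Here $k_Y$ and $\Psi_Y$ are any smooth metric and
function on $Y$. The errors are measured in the cone metric, and gain a
factor $\rho^{-1}$ with each of two derivatives. We also take
$\rho\,\partial_\rho\Psi\to-n-2\nu$, with $\nu\ne0$, and
$(\rho\,\partial_\rho)^2\Psi\to0$.

Follow the geodesics normal to a distant surface $\rho=x_0$, with arc length
$x$ starting at $x_0$. The Hessian of $\rho^2/2$ is
$\hat g+O(\rho^{-2\delta})$, so $(\rho^2/2)''=1+O(\rho^{-2\delta})$ along
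them. This first gives $\rho\ge x/2$, and then
\[
\rho/x=1+O(x^{-2\delta}),\qquad \rho'=1+O(x^{-2\delta}).
\]
The angular part of the tangent vector is therefore $O(x^{-\delta})$. The
curvature of a cone is $O(\rho^{-2})$ and vanishes on contraction with
$\partial_\rho$. Hence the tidal term in the Riccati equation for the shape
operator ${\sf K}=\frac12k_x^{-1}k_x'$ is $O(x^{-2-2\delta})$, and
\[
\left[x^2({\sf K}-1/x)\right]'=-x^2({\sf K}-1/x)^2+O(x^{-2\delta}).
\]
Initially ${\sf K}-1/x=O(x^{-1-2\delta})$. For large $x_0$ this bound
persists, since under it the quadratic term is $O(x^{-4\delta})$.

There are thus no focal points. The normal exponential map is a proper local
diffeomorphism, one to one over $\rho=x_0$, so it is a diffeomorphism onto
the end. We have obtained (II), and also
\[
\theta=\frac{n+1}{x}+\partial_\rho\Psi(x)+O(x^{-1-\delta}),
\]
which is (I). The fronts are graphs over $Y$ with slope tending to zero, so
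\begin{equation}\label{conearea}
A(x)\simeq x^{n+1}e^{\Psi(x)}\int_Ye^{\Psi_Y}d{\rm vol}_{k_Y}.
\end{equation}
The area in (\ref{area}) can therefore be computed at $\rho=2/\omega$.
Taking $\Psi=\Psi_Y=0$ and the unit sphere for $Y$, we obtain (\ref{flat})
for any metric that approaches flat space at a power rate. This includes the
$1/r$ tail in four dimensions.

Condition (II) plays no role for s-waves in a spherical background, since
$P=0$. For the total cross section, however, it cannot simply be dropped. To
see this, write the Schwarzschild metric as
${\cal N}^2(-dt^2+dx^2)+r(x)^2d\Omega_2$, with the horizon at $x=\infty$. The
radial potentials are $V_l=r''/r+l(l+1){\cal N}^2/r^2$. Enlarging ${\cal N}$
at fixed $r(x)$ preserves (I) and the entire s-wave problem. It adds any
smooth non-negative function we wish to $V_1$.

We add compactly supported bumps one at a time. After finitely many, the
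$l=1$ transmission probability is at least a constant times $\omega^4$ at low
frequency, by (\ref{sigl}) below. Choose a very small $\omega_k$, and let
${\cal P}$ be that probability at $\omega_k$. An isolated bump of height
$2\omega_k^2$ and width $O(\omega_k^{-1}\log\omega_k^{-1})$ transmits less
than ${\cal P}$. Lower it until it transmits exactly ${\cal P}$, and place it
at a large depth $L$. The combined probability is
\[
\frac{{\cal P}^2}{|1-(1-{\cal P})e^{i(2\omega_kL+{\rm const})}|^2}+o(1)
\qquad(L\to\infty),
\]
which exceeds $3/4$ for suitable $L$. The integral of the new bump is
$O(\omega_k\log\omega_k^{-1})$, and transmission at a fixed frequency is
continuous in the $L^1$ norm of the potential. By taking $\omega_k$ small
enough, we change the probabilities at all the earlier frequencies by less
than $2^{-k-2}$.

In the limiting geometry $\sigma(\omega_k)\ge3\pi/(2\omega_k^2)$ on a sequence
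$\omega_k\to0$. Its s-wave cross section is nevertheless exactly that of the
Schwarzschild black hole. The two functions in (\ref{ST}) are thus not enough
to determine the total low energy absorption.

\section{Application to particular backgrounds}\label{app}

\subsection{Spherical throats}

For (\ref{sph}) we have $A=\Omega_{n+1}U$. Suppose that $b>0$ and that
(\ref{ST}) may be differentiated twice. Then $x\simeq T/(br^b)$, and (I) holds
with $\nu=a/2b$ whenever $a\ne0$. Condition (II) holds, for instance, if
$f=h$. Without it the following statements apply to the s-wave.

For $a>0$, (\ref{area}) is precisely (\ref{old}). That formula therefore
holds for the total cross section, and also in the range $0<a<b$. In this
range the attractive potential led \cite{emp} to expect complete absorption.
In fact the absorption probability vanishes as $\omega^{n+a/b}$, although the
cross section diverges. Profiles other than powers are covered as well. If
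$A\propto x^{1-2\nu}(\log x)^m$ with $\nu>0$, then
$\sigma\propto\omega^{2\nu-1}|\log\omega|^m$.

For $a<0$ the answer is not the continuation of (\ref{old}). Define the
capacity
\[
{\cal C}^{-1}=\int_0^\infty\frac{\sqrt{-\gamma^{tt}f}}{\Omega_{n+1}U}\,dr .
\]
In the throat $u={\cal C}\int_x^\infty dx/A\simeq{\cal C}x/(2|\nu|A)$, so
\begin{equation}\label{wide}
\sigma\simeq\frac{\pi}{\Gamma(1+|\nu|)^2}\,
\frac{{\cal C}^2}{\omega^2A(2/\omega)} .
\end{equation}
In the case $a=-b$ left open in \cite{emp}, this has the finite limit
\begin{equation}
\sigma\to\frac{{\cal C}^2T^2}{b^2\,\Omega_{n+1}S}.
\end{equation}

\subsection{Horizons}

A static horizon of finite area has $\nu=\frac12$, and the constant in
(\ref{main}) is then one. This covers all the non-degenerate horizons of
Sec.~\ref{geo}, and the degenerate ones given by (\ref{warp}) below with
$p=0$. If the throats consist of any number of these, of any shape and
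topology, then
\begin{equation}
\lim_{\omega\to0}\sigma=\sum_jA_j^{\rm horizon}.
\end{equation}
For the averaged cross section of static black holes, the convergence
hypothesis of \cite{hig} is therefore unnecessary. The surface gravities
need not be equal.

We can also say exactly when the area law fails in our class. Suppose that
another throat has $\nu<0$, as a wormhole to a second flat region does. Then
$1-u$ is positive, and is recessive at the horizon. By (\ref{pos}), and since
$u^2\le u$,
\begin{equation}
\lim_{\omega\to0}\sigma^{\rm horizon}
=\lim_{x\to\infty}\oint u^2dA<A^{\rm horizon}.
\end{equation}
Thus a horizon absorbs with its full area if and only if no throat has
$\nu<0$.

\subsection{Multicenter branes and warped throats}

The extremal supergravity $p$-branes considered in \cite{emp} have the
multicenter form
\[
ds^2=H^{-\frac{4n}{\Delta(p+n+1)}}\eta_{\mu\nu}d\xi^\mu d\xi^\nu
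+H^{\frac{4(p+1)}{\Delta(p+n+1)}}dy^2,\qquad
H=1+\sum_j\frac{r_j^n}{|y-y_j|^n},
\]
where $\Delta$ is fixed by the dilaton coupling. Here
$\hat g=H^{4/\Delta}dy^2$ and $d\mu=H^{4/\Delta}d^{n+2}y$. If
$b=2n/\Delta-1>0$, each center is an end of the form (\ref{cone}), with
$\rho=r_j^{b+1}/(b|y-y_j|^b)$ and $\nu=n/2b$. For any distinct positions of
the centers,
\begin{equation}
\sigma\simeq\frac{\pi\,\Omega_{n+1}}{\Gamma(n/2b)^2}
\Big(\frac{\omega}{2b}\Big)^{n/b-1}\sum_jr_j^{\,n(b+1)/b}.
\end{equation}
This includes the D$p$-branes with $p\le4$, for which $n=7-p$ and
$b=(5-p)/2$. For $p=3$ it is $\frac18\pi^4\omega^3\sum_jr_j^8$, in agreement
with the matching calculations of \cite{kleb,costa}.

Finally, let a throat approach a warped anti-de Sitter geometry at a power
rate, in the sense of (\ref{cone}):
\begin{equation}\label{warp}
ds^2\to\frac{{\cal L}^2}{\rho^2}\,
(\eta_{\mu\nu}d\xi^\mu d\xi^\nu+d\rho^2)+ds_Y^2 .
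\end{equation}
The compact space $Y$ and the positive function ${\cal L}$ on it are
arbitrary. The optical metric is a cone with $k_Y={\cal L}^{-2}ds_Y^2$, and
$\nu=(p+1)/2$. If no other throat has $\nu<0$, this one contributes
\begin{equation}\label{ads}
\sigma\simeq\frac{\pi}{\Gamma\left(\frac{p+1}{2}\right)^2}
\Big(\frac\omega2\Big)^p\int_Y{\cal L}^p\,d{\rm vol}_Y .
\end{equation}
For a round sphere and constant ${\cal L}$ this is the regular throat formula
of \cite{emp}.

The integral in (\ref{ads}) is the one that normalizes the Einstein action
after reduction on $Y$. The holographic central charges \cite{cc} are
$c=(3/2G_N)\int{\cal L}$ for $p=1$ and $c=(\pi/8G_N)\int{\cal L}^3$ for $p=3$,
with $G_N$ the Newton constant of the full spacetime. Hence
$\sigma\simeq\frac\pi3G_Nc\,\omega$ and $\sigma\simeq G_Nc\,\omega^3$,
respectively. The relation between absorption and central charge was found
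for coincident branes in \cite{gk}. It holds for every such internal space,
however the throat is joined to the flat region, and it is additive over
throats.

\section{Conclusions}\label{con}

Eq.~(\ref{main}) reduces the leading low energy absorption by a
non-spherical object to one static problem and one exponent per throat. When
all the exponents are positive the static problem is trivial, and the cross
section measures the area of the light front at depth $2/\omega$. The area
law for horizons and the power laws for branes are both instances of this
rule. The rule can fail in two ways that we have exhibited. A throat with
$\nu<0$ lowers the static potential everywhere, and a throat without convex
fronts can absorb higher partial waves resonantly at arbitrarily low
frequencies.

The result concerns the leading term, averaged over directions, for
absorbing surfaces at infinite optical depth. We have not treated rotation
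in the transverse space, momentum along the brane, or the marginal value
$\nu=0$. The limit is taken at fixed geometry, so it does not describe the
crossover at frequencies near the temperature of an almost extremal throat.

\appendix
\section{Individual partial waves}

For (\ref{sph}) the optical radius of a front is
$\varrho=(-\gamma^{tt}r^2h)^{1/2}$. Take $\bar A=A$ in both ends. The $l$-th
wave obeys (\ref{schr}) with $V_l=V+l(l+n)/\varrho^2$. Assume that the throat
satisfies (I) with $\eta=0$, that $x/\varrho$ has a finite limit $\vartheta$
there, and that flat space is approached at a power rate. Then
$x^2V_l\to\lambda^2-\frac14$, with
\[
\lambda_-=\sqrt{\nu^2+\vartheta^2l(l+n)}\ \ \text{in the throat},\qquad
\lambda_+=l+n/2\ \ \text{at infinity}.
\]

Sec.~\ref{rad} used only this limit and a static solution with
$\zeta_0\to\lambda$. Such a solution exists. Indeed, by (\ref{ricc}) every
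small interval around $\lambda$ is invariant under decreasing $x$, as long as
$x$ is large. We can therefore take a limit of solutions with
$\zeta(L)=\lambda$. So (\ref{q}) gives the fluxes $q_\pm$ of the two escaping
solutions $\psi^\pm_\omega$.

The transmission probability is $4q_+q_-/|{\cal W}_\omega|^2$, where
${\cal W}_\omega$ is their Wronskian. This tends to the static Wronskian
${\cal W}_0$. The latter is non-zero, since integration by parts excludes a
solution recessive at both ends. Write $\psi_0^-=A^{1/2}u_l$, rescaled so that
$u_l\simeq r^l$ at infinity. Reduction of order gives
$|\psi_0^+\psi_0^-|\simeq|{\cal W}_0|\,x/(2\lambda_+)$ there, and so
\[
\frac{4q_+}{|{\cal W}_0|^2}\simeq
\frac{\pi\omega}{\Gamma(\lambda_++1)^2\,\Omega_{n+1}}
\Big(\frac\omega2\Big)^{n+2l-1}.
\]
With the multiplicity $d_l=\frac{2l+n}{n}\binom{l+n-1}{l}$,
Eq.~(\ref{sigdef}) becomes
\begin{equation}\label{sigl}
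\sigma^l\simeq d_l
\left[\frac{\Gamma(\frac n2+1)}{\Gamma(\frac n2+l+1)}\right]^2
\Big(\frac\omega2\Big)^{2l}\frac{\pi}{\Gamma(\lambda_-)^2}\,
\big(Au_l^2\big)\Big|_{x=2/\omega},
\end{equation}
where the last factor is evaluated in the throat.

For $f=h$ and $a=n$ we have $\lambda_-=(n+2l)/2b$. If the corrections to
(\ref{ST}) are powers of $r$, then $u_l\simeq c_lr^l$ in the throat, and
(\ref{sigl}) is the partial wave formula of \cite{emp} multiplied by $c_l^2$.
To see when this factor matters, write $U/\sqrt{-\gamma^{tt}f}=r^{n+1}J(r)$.
The static equation is
\[
\partial_r\left[r^{n+2l+1}J\,\partial_r(u_l/r^l)\right]
=-l\,r^{n+2l}(\partial_rJ)\,u_l/r^l .
\]
The branes built from harmonic functions have $J=1$, and so $c_l=1$. If
instead $J$ is constant near both ends and decreases in between, then
$u_l/r^l$ increases outward for $l\ge1$, and $c_l<1$. The higher partial
waves thus depend in general on the geometry between the throat and
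infinity, even when the s-wave does not.

\end{document}
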